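\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{notn}[defn]{Notation}
\newtheorem*{quest*}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Char}{char}
\let\leq=\leqslant \let\geq=\geqslant

\begin{document}

\title{Finitely generated soluble sharply $2$-transitive groups}
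\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We construct infinite finitely generated soluble groups which are sharply $2$-transitive. In particular, a finitely generated soluble group can have a subgroup of infinite index with only two double cosets; this answers a question of Cornulier. Our groups have derived length four, and we prove that no infinite finitely generated sharply $2$-transitive group has smaller derived length. The construction uses an action of $\Z\wr\Z^2$ on a field whose multiplicative group is a cyclic module. The lower bound uses a Nullstellensatz for fields with finitely many commuting automorphisms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Double cosets in soluble groups} Let a group $G$ act transitively on a set $X$, with point stabiliser $H$. The orbits of $G$ on $X\times X$ correspond to the double cosets $H\backslash G/H$. Cornulier \cite{Cornulier} proved that for a non-trivial group $L$, the permutational wreath product $L\wr_X G$ is finitely presented if and only if $L$ and $G$ are finitely presented, $H$ is finitely generated and $H\backslash G/H$ is finite. This led him to study the finitely generated groups in which $H \backslash G/H$ can be finite while $X$ is infinite, and to raise the following problem.

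\begin{quest*} Can a finitely generated \emph{soluble} group have a subgroup of infinite index with only finitely many double cosets?
\end{quest*}

Neither hypothesis is an obstacle by itself. Thompson's group $F$ has three orbits on pairs of dyadic rationals in $(0,1)$, and the affine group $K\rtimes K^\times$ of any field $K$ is metabelian and $2$-transitive. However, the multiplicative group of an infinite field is never finitely generated.

The known negative results come from the study of maximal subgroups. A subgroup with finitely many double cosets lies in only finitely many subgroups, so in any example some subgroup of finite index has a maximal subgroup of infinite index. The work of Hall \cite{Hall} and Roseblade \cite{Roseblade} rules this out for finitely generated abelian-by-polycyclic groups, and in particular for metabelian ones. This method cannot settle the general case, because Hall \cite{Hall} also found a finitely generated soluble group of derived length three with a maximal subgroup of infinite index.

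\subsection{The main result} We show that the answer is positive, even for the most rigid type of action with two orbits on pairs.

\begin{defn} An action of $G$ on a set $X$ with at least two elements is \emph{sharply $2$-transitive} if $G$ acts freely and transitively on the ordered pairs of distinct points of $X$.
\end{defn}

\begin{MainThm}\label{MainA} Let $k$ be a finite or countable field and let $V$ be a $k$-vector space of countably infinite dimension. Then $\mathrm{GL}(V)$ has a subgroup $H$ such that
\begin{enumerate}[(a)]
\item $H$ is generated by four elements,
\item $H$ is soluble of derived length three, and
\item $H$ acts freely and transitively on $V\setminus\{0\}$.
\end{enumerate}
The group $G=V\rtimes H$ is generated by five elements, is soluble of derived length four, and acts sharply $2$-transitively on $V$.
\end{MainThm}

Thus $H$ has infinite index in $G$ and exactly two double cosets. In the language of near-fields, Theorem \ref{MainA} says that in every characteristic there is an infinite near-field whose multiplicative group is finitely generated and soluble. Varying $k$ gives continuum many examples in each characteristic; see Corollary \ref{Continuum}.

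The first infinite finitely generated sharply $2$-transitive groups were constructed by Andr\'e and Guirardel \cite{AG}. Their groups, like the earlier ones of Rips, Segev and Tent \cite{RST}, have no non-trivial abelian normal subgroup, and so are not soluble.

\subsection{Fields with cyclic multiplicative module} The groups in Theorem \ref{MainA} consist of semilinear affine transformations of a field $K$. Although $K^\times$ cannot be finitely generated as a group, it can be finitely generated as a module over a small group of automorphisms. All our wreath products are restricted.

\begin{MainThm}\label{MainB} Let $k$ be a finite or countable field and let $\Sigma$ be an infinite finitely generated group. Then $Q=\Z\wr(\Sigma\times\Z)$ acts faithfully by $k$-automorphisms on the rational function field $K=k(x_1,x_2,\ldots)$ in such a way that $K^\times$ is a cyclic $\Z[Q]$-module.
\end{MainThm}

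The main case is $\Sigma=\Z$, where $Q$ is metabelian. The general case has the following consequence.

\begin{cor}\label{Embed} Every countable soluble group embeds into a finitely generated soluble group which acts faithfully and $2$-transitively on an infinite set.
\end{cor}

The field $K$ is the union of a doubly infinite tower of purely transcendental extensions. The variables on one level of the tower are algebraically independent translates of a single variable. They are permuted by the automorphisms belonging to lower levels, and rescaled by the automorphisms belonging to their own level. Because the translates are independent, we can choose the scaling factors arbitrarily and still make all these automorphisms commute. The tower has no bottom, so the resulting formulas refer to lower and lower levels, and the main point is to prove that this recursion stops. We achieve this by storing the scaling factors at widely spaced positions in $\Sigma$. The idea of storing countably many pieces of data along a shift goes back to Hall \cite{Hall} and to Neumann and Neumann \cite{NN}. To pass from $2$-transitivity to sharp $2$-transitivity we use a version of Dickson's method \cite{Dickson} of twisting the multiplication of a field by automorphisms.

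\subsection{The least derived length} Our last two results show that Theorems \ref{MainA} and \ref{MainB} are optimal as regards derived length.

\begin{MainThm}\label{MainC} A finitely generated sharply $2$-transitive group which is soluble of derived length at most three is finite.
\end{MainThm}

\begin{MainThm}\label{MainD} Let $\Gamma$ be a finitely generated abelian group acting on a field $K$. If $K$ is generated as a ring by finitely many $\Gamma$-orbits, then $K$ is finite.
\end{MainThm}

For trivial $\Gamma$, Theorem \ref{MainD} is the arithmetic form of Hilbert's Nullstellensatz. For cyclic $\Gamma$ it is closely related to Hrushovski's results \cite{Hrushovski} on specialising an automorphism to a power of Frobenius. Our proof does not use these. It relies on Dickson's lemma, much as the theory of difference dimension polynomials does \cite{Levin}.

Two questions are not decided here: whether a finitely generated soluble group of derived length three can have a subgroup of infinite index with finitely many double cosets, and whether a finitely \emph{presented} soluble group can.

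\section{The construction}

\subsection{A tower of rational function fields}\label{Tower} We fix the following data until the end of \S\ref{Limit}:
\begin{itemize}
\item $\Sigma$ is an infinite finitely generated group,
\item $P=\Sigma\times\langle t\rangle$, where $t$ has infinite order,
\item $k_0$ is a field on which $P$ acts by automorphisms.
\end{itemize}
The \emph{level} is the homomorphism $\lev:P\to\Z$ which kills $\Sigma$ and sends $t$ to $1$. Let $|\cdot|$ be the word length on $P$ with respect to $t$ and a finite generating set of $\Sigma$, and put $d(p,p')=|p^{-1}p'|$. Note that $|\lev p-\lev p'|\leq d(p,p')$.

Let $A$ be the additive group of finitely supported functions $P\to\Z$, with the action $(p\cdot a)(x)=a(p^{-1}x)$, and let
\[Q:=A\rtimes P=\Z\wr P.\]
For $a\in A$ and $n\in\Z$, let $a_{<n}$ be the function which agrees with $a$ on levels less than $n$ and vanishes elsewhere. Put $A_{<n}=\{a_{<n}:a\in A\}$.

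\begin{defn} Let $K$ be the field of rational functions over $k_0$ in the variables
\[ y(p,a),\qquad p\in P,\quad a\in A_{<\lev p}.\]
The \emph{level} of $y(p,a)$ is $\lev p$. Its \emph{size} is the largest word length of an element of $\{p\}\cup\supp a$. We write $K_{<n}$ for the subfield generated over $k_0$ by the variables of level less than $n$.
\end{defn}

We extend the action of $P$ from $k_0$ to $K$ by setting $r\cdot y(p,a)=y(rp,r\cdot a)$. Then
\begin{equation}\label{Exhaust} r\cdot K_{<n}=K_{<n+\lev r}\qquad\text{and}\qquad K=\bigcup_{n\geq0}t^n\cdot K_{<0}.\end{equation}

\begin{notn}\label{Data} Let $g_1,g_2,\ldots$ be any sequence in $K_{<0}^\times$. We choose
\begin{enumerate}[(a)]
\item finite sets $Y_N$ of variables of negative level with $g_N\in k_0(Y_N)$,
\item integers $1\leq c_1\leq c_2\leq\cdots$ such that each member of $Y_N$ has size at most $c_N$,
\item distinct elements $u_1,u_2,\ldots$ of $\Sigma$ with $|u_N|>c_N(c_N+1)$.
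\end{enumerate}
The last choice is possible because $\Sigma$ is infinite. For $p\in P$ and $b\in A$ we set
\[ F_p(b):=\prod_{N\geq1}(p\cdot g_N)^{b(pu_N)}.\]
\end{notn}

Only finitely many factors differ from $1$. So $F_p$ is a homomorphism $A\to K_{<\lev p}^\times$, and
\begin{equation}\label{Fequiv} r\cdot F_p(b)=F_{rp}(r\cdot b)\qquad\text{for all } r\in P.\end{equation}

\subsection{Truncated actions} We first let $A$ act with the rescaling switched off below a given level.

\begin{prop}\label{Trunc} For each $L\in\Z$ there is an action $\rho_L$ of $A$ on $K$ by $k_0$-automorphisms such that, for every variable $y(p,a)$ of level $n$ and every $b\in A$,
\begin{equation}\label{Rule}
\rho_L(b)\,y(p,a)=\begin{cases} y(p,a+b_{<n}) & \text{if } n<L,\\[2pt] \rho_L(a+b_{<n})\big(F_p(b)\big)\; y(p,a+b_{<n}) & \text{if } n\geq L.\end{cases}
\end{equation}
\end{prop}
\begin{proof} We construct the action on $K_{<n}$ by induction on $n\geq L$, and show at the same time that $b$ and $b_{<n}$ act in the same way on $K_{<n}$. On $K_{<L}$ the first line of (\ref{Rule}) defines an action by permutations of the variables, and it has this property.

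Suppose that the action has been constructed on $K_{<n}$. The second line of (\ref{Rule}) permutes the variables of level $n$ and multiplies them by elements of $K_{<n}^\times$. It therefore extends $\rho_L(b)$ to an automorphism of $K_{<n+1}$, which depends only on $b_{<n+1}$. Let $b,b'\in A$ and put $a'=a+b_{<n}$ and $a''=a'+b'_{<n}$. On $K_{<n}$ we have $\rho_L(b')\rho_L(a')=\rho_L(a'')$, so
\begin{align*}\rho_L(b')\rho_L(b)\,y(p,a)&=\rho_L(a'')\big(F_p(b)\big)\;\rho_L(a'')\big(F_p(b')\big)\;y(p,a'')\\ &=\rho_L(b+b')\,y(p,a).\end{align*}
Hence $\rho_L$ is an action on $K_{<n+1}$.
\end{proof}

\begin{lem}\label{Equiv} For all $r\in P$, $b\in A$ and $f\in K$ we have
\[ r\cdot\rho_L(b)(f)=\rho_{L+\lev r}(r\cdot b)(r\cdot f).\]
\end{lem}
\begin{proof} Note that $r\cdot(b_{<n})=(r\cdot b)_{<n+\lev r}$. The identity for $f\in K_{<L}$ now follows from the first line of (\ref{Rule}). If it holds on $K_{<n}$ for all $b$, where $n\geq L$, then (\ref{Fequiv}) and the second line of (\ref{Rule}) give it for the variables of level $n$, and hence on $K_{<n+1}$.
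\end{proof}

A valuation $w$ of $k_0$ has a \emph{Gauss extension} to $K$, whose value on a polynomial in the $y(p,a)$ is the least value of a coefficient. We denote it again by $w$.

\begin{lem}\label{Gauss} Let $\mathcal V$ be a $P$-stable set of valuations of $k_0$, and suppose that $w(g_N)=0$ for all $w\in\mathcal V$ and all $N$. Then every $\rho_L(b)$ preserves every $w\in\mathcal V$.
\end{lem}
\begin{proof} Since $\mathcal V$ is $P$-stable, we have $w(F_p(b))=0$ for all $p$ and $b$. The statement is clear on $K_{<L}$. If it holds on $K_{<n}$ with $n\geq L$, then the scaling factors in (\ref{Rule}) are $w$-units. The restriction of $w$ to $K_{<n+1}$ is the Gauss extension of its restriction to $K_{<n}$, so it is preserved too.
\end{proof}

\subsection{Removing the truncation}\label{Limit} The spacing condition in Notation \ref{Data}(c) is needed only for the next result.

\begin{prop}\label{Stable} For every $b\in A$ and every variable $y$, the element $\rho_L(b)\,y$ is eventually constant as $L\to-\infty$.
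\end{prop}
\begin{proof} Call $(b,y)$ \emph{unstable} if the conclusion fails. Suppose that $(b,y(p,a))$ is unstable, and let $n=\lev p$. By (\ref{Rule}), $\rho_L(a+b_{<n})(F_p(b))$ is not eventually constant. Since $p\cdot g_N\in k_0(p\cdot Y_N)$, there is an $N$ with $b(pu_N)\neq0$ and a variable $y'\in p\cdot Y_N$ such that $(a+b_{<n},y')$ is unstable.

Iterating, we obtain unstable pairs $(b_i,y(p_i,a_i))$ and integers $N_i$ for all $i\geq0$, such that
\begin{enumerate}[(i)]
\item $p_iu_{N_i}\in\supp b_i$,
\item $y(p_{i+1},a_{i+1})\in p_i\cdot Y_{N_i}$, and
\item $\supp b_{i+1}\subseteq\supp a_i\cup\supp b_i$.
\end{enumerate}
By (ii), the levels $\lev p_i$ strictly decrease, and
\begin{equation}\label{Near} d(p_i,x)\leq c_{N_i}\qquad\text{for all } x\in\{p_{i+1}\}\cup\supp a_{i+1}.\end{equation}
Choose $i_0$ such that $\lev p_{i_0}$ is less than the level of each element of $\supp b_0\cup\supp a_0$. Let $i\geq i_0$ and put $x=p_iu_{N_i}$, so that $\lev x=\lev p_i$. By (i) and (iii), $x\in\supp a_{j+1}$ for some $j$ with $0\leq j<i$. Now (\ref{Near}) gives
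\begin{equation}\label{Recent} i-j\leq\lev p_j-\lev x\leq d(p_j,x)\leq c_{N_j}.\end{equation}
Put $m=\max\{N_j,\ldots,N_{i-1}\}$. Using (\ref{Near}) and (\ref{Recent}) we find that
\[|u_{N_i}|=d(p_i,x)\leq d(p_i,p_j)+d(p_j,x)\leq(i-j)c_m+c_m\leq c_m(c_m+1).\]
By Notation \ref{Data}(b,c), this forces
\begin{equation}\label{Drop} N_i<\max\{N_j,\ldots,N_{i-1}\}.\end{equation}
It follows from (\ref{Drop}) that the sequence $(N_i)$ is bounded. Hence the differences $i-j$ are bounded by (\ref{Recent}), and so $j\to\infty$ as $i\to\infty$. Let $N$ be the largest value that $(N_i)$ takes infinitely often. For all large $i$ the right hand side of (\ref{Drop}) is at most $N$, so $N_i<N$. This is a contradiction.
\end{proof}

\begin{thm}\label{Action} The action of $P$ on $K$ extends to a faithful action of $Q$ such that
\begin{enumerate}[(a)]
\item $A$ fixes $k_0$ pointwise,
\item the $\Z[Q]$-submodule of $K^\times$ generated by $y_0:=y(1,0)$ contains every $g_N$, and
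\item under the hypotheses of Lemma \ref{Gauss}, $A$ preserves every $w\in\mathcal V$.
\end{enumerate}
\end{thm}
\begin{proof} Each $f\in K$ involves only finitely many variables. By Proposition \ref{Stable}, $\rho_L(b)(f)$ therefore takes a constant value $\rho(b)(f)$ for all sufficiently negative $L$. Each $\rho(b)$ is a $k_0$-algebra endomorphism of $K$, and $\rho(0)$ is the identity. Taking $L$ sufficiently negative for both $f$ and $\rho(b')(f)$ shows that $\rho(b)\rho(b')(f)=\rho(b+b')(f)$. So $\rho$ is an action of $A$. Letting $L\to-\infty$ in Lemma \ref{Equiv}, we see that it combines with the action of $P$ to give an action of $Q=A\rtimes P$.

Let $b\in A$ and $r\in P$. If $p$ has sufficiently large level, then $br\in Q$ sends $y(p,0)$ to $y(rp,b)$. Hence the action is faithful.

Part (a) is clear, and part (c) follows from Lemma \ref{Gauss}. For part (b), let $b$ be the characteristic function of $\{u_N\}$. Then $b_{<0}=0$ and $F_1(b)=g_N$, so (\ref{Rule}) gives $\rho(b)(y_0)/y_0=g_N$.
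\end{proof}

\subsection{Doubly transitive groups}

\begin{proof}[Proof of Theorem \ref{MainB}] Take $k_0=k$ with the trivial action of $P$. Then $K$ is a rational function field over $k$ in a countably infinite set of variables. Let $g_1,g_2,\ldots$ enumerate the countable set $K_{<0}^\times$ and apply Theorem \ref{Action}. The submodule generated by $y_0$ contains $K_{<0}^\times$ and is stable under $t$, so it equals $K^\times$ by (\ref{Exhaust}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Embed}] By \cite{NN}, every countable soluble group embeds into a finitely generated soluble group $\Sigma$, which we may take to be infinite. Let $K$ and $Q$ be as in Theorem \ref{MainB}, and let $G$ be the group of permutations $x\mapsto f\,q(x)+f'$ of $K$, where $f\in K^\times$, $f'\in K$ and $q\in Q$. Then $G\cong K\rtimes(K^\times\rtimes Q)$ is soluble and $2$-transitive, and it contains $\Sigma$. It is generated by $Q$ together with $x\mapsto y_0x$ and $x\mapsto x+1$.
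\end{proof}

In this group the stabiliser of $0$ and $1$ is $Q$. To make it trivial, we adjoin further variables whose monomials record the elements of $Q$.

\begin{proof}[Proof of Theorem \ref{MainA}] Take $\Sigma=\Z$, so that $P=\Z^2$ and $Q=\Z\wr\Z^2$. Let $k_0$ be the rational function field over $k$ in variables $z'$, $z''$ and $z_p$ for $p\in P$. Let $r\in P$ fix $k$, $z'$ and $z''$ and send $z_p$ to $z_{rp}$. The field $K$ of \S\ref{Tower} has countably infinite dimension over $k$, so we may take $V=K$.

Let $Z\leq k_0^\times$ be the free abelian group generated by $z'$, $z''$ and the $z_p$. Let $\mathcal V$ be the $P$-stable set of $z$-adic valuations of $k_0$, where $z$ runs over these variables, and put
\[ M:=\{f\in K^\times: w(f)=0\text{ for all }w\in\mathcal V\}.\]
For each $f\in K^\times$ only finitely many of the $w(f)$ are non-zero, so $K^\times=M\times Z$.

Apply Theorem \ref{Action} to an enumeration $g_1,g_2,\ldots$ of $M\cap K_{<0}$. By parts (a) and (c) of that theorem, $Z$ and $M$ are both $Q$-stable. Since $y_0\in M$, part (b) and (\ref{Exhaust}) show that $M$ is the $\Z[Q]$-module generated by $y_0$.

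For $a\in A$ and $r=(i,j)\in P$, define
\[\zeta(ar):=(z')^i(z'')^j\prod_{p\in P}z_p^{a(p)}.\]
This is a bijection $\zeta:Q\to Z$. Because $A$ acts trivially on $Z$, it satisfies $\zeta(qq')=\zeta(q)\,q(\zeta(q'))$. It follows that the $k$-linear maps
\[ h_{m,q}:K\to K,\qquad h_{m,q}(x)=m\,\zeta(q)\,q(x)\qquad(m\in M,\ q\in Q)\]
satisfy $h_{m,q}h_{m',q'}=h_{m\,q(m'),\,qq'}$. Moreover, $(m,q)\mapsto h_{m,q}(1)=m\zeta(q)$ is a bijection from $M\times Q$ onto $K^\times$. So these maps form a group $H\cong M\rtimes Q$ which acts freely and transitively on $K\setminus\{0\}$.

The group $Q$ is metabelian and generated by three elements, and $M$ is a cyclic $\Z[Q]$-module. Hence $H$ is generated by four elements and has derived length at most three. The group $G=K\rtimes H$ is sharply $2$-transitive and has derived length at most four. It is generated by $H$ and $x\mapsto x+1$, because every non-trivial translation is $H$-conjugate to this one. Finally, the derived lengths of $H$ and $G$ are exactly three and four by Theorem \ref{Regular} and Theorem \ref{MainC}, whose proofs do not use the present section.
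\end{proof}

\begin{cor}\label{Continuum} In each characteristic, the groups $G$ constructed above fall into $2^{\aleph_0}$ isomorphism classes.
\end{cor}
\begin{proof} The third derived subgroup $G'''$ is a non-trivial normal subgroup contained in $V$, so it equals $V$. Thus $G$ determines $H\cong G/G'''$. Since $Q$ is torsion-free, the elements of finite order in $H\cong M\rtimes Q$ are the roots of unity of $K$, and these lie in $k$. Now let $k$ run over the subfields of $\overline{\F}_p$, or over the subfields of $\overline{\Q}$ generated by roots of unity. In either case there are $2^{\aleph_0}$ possibilities for the set of orders of the roots of unity in $k$.
\end{proof}

\section{The lower bound on the derived length}

The notation of this section is independent of that of the previous one.

\subsection{Algebraic dependence on a lattice}\label{Lattice} Let $K$ and $\Gamma$ be as in Theorem \ref{MainD}. We may assume that $\Gamma=\Z^{n-1}$. Suppose that the orbits of $\xi_0,\ldots,\xi_{m-1}$ generate the ring $K$, and put $x_z=\gamma(\xi_{i\bmod m})$ for $z=(\gamma,i)\in\Z^n$. Then
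\begin{itemize}
\item the elements $x_z$, for $z\in\Z^n$, generate the ring $K$, and
\item the subgroup $\Lambda=\Z^{n-1}\times m\Z$ has finite index in $\Z^n$, and it acts on $K$ with $\lambda(x_z)=x_{z+\lambda}$.
\end{itemize}

For a finite set $E\subset\Z^n$, let $R(E)$ be the subring generated by $\{x_z:z\in E\}$. Let $K(E)$ be its field of fractions and let $r(E)$ be the transcendence degree of $K(E)$ over the prime field. We write
\[ r(T\mid E):=r(T\cup E)-r(E).\]
This number does not increase when $E$ is enlarged. A \emph{box} is a product of $n$ non-empty finite intervals of $\Z$, and $C(a,e)$ denotes the box $a+[-e,e]^n$.

\begin{lem}\label{Local} For every $e\geq1$ there is an integer $c(e)\geq e$ with the following property. If $a\in\Z^n$, $T\subseteq C(a,e)$, and $E$ is a union of at most $2n$ boxes each of which meets $C(a,e)$, then
\[ r(T\mid E)=r\big(T\mid E\cap C(a,c(e))\big).\]
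\end{lem}
\begin{proof} There are finitely many pairs $(a,T)$ up to translation by $\Lambda$. So we may fix $a$ and $T$, and also the number $s\leq 2n$ of boxes and the value $j=r(T\mid E)\leq|T|$. A box $a+\prod_i[u_i,w_i]$ which meets $C(a,e)$ is determined by the vector $(e-u_i,e+w_i)_i\in\N^{2n}$, and it grows with this vector. The sets $E$ under consideration are thus parametrised monotonically by a subset of $\N^{2ns}$. By Dickson's lemma this subset has finitely many minimal elements. Choose $c$ such that the corresponding sets all lie in $C(a,c)$. Each $E$ contains one of them, say $E_0$, and then
\[ j=r(T\mid E)\leq r(T\mid E\cap C(a,c))\leq r(T\mid E_0)=j.\qedhere\]
\end{proof}

\begin{defn} A set $E$ is \emph{adjacent} to $b\in\Z^n$ if it is a union of at most $2n$ boxes each of which meets $C(b,1)$. We put $c_0:=c(1)$.
\end{defn}

By Lemma \ref{Local}, if $E$ is adjacent to $b$ and $x_b$ is algebraic over $K(E)$, then $x_b$ is already algebraic over $K(E\cap C(b,c_0))$.

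By a \emph{lexicographic order} on $\Z^n$ we mean the usual one, after the coordinates have been permuted and some of their signs changed. Let $\prec$ be such an order, let $\Omega$ be a box and let $a\in\Omega$. In the coordinates which define $\prec$, the set $\Omega_{\prec a}=\{z\in\Omega:z\prec a\}$ is the disjoint union of the sets
\begin{equation}\label{Blocks} B_i=\{z\in\Omega: z_j=a_j\text{ for all } j<i,\text{ and } z_i<a_i\},\qquad 1\leq i\leq n.\end{equation}
Each $B_i$ is a box or is empty. Put $B_{n+1}=\{a\}$. Subtracting $1$ from the $j$-th coordinate shows that
\begin{equation}\label{Touch} \text{if } j<i,\ b\in B_i \text{ and } B_j\neq\emptyset,\text{ then } B_j \text{ meets } C(b,1).\end{equation}
In particular, $\Omega_{\prec a}$ is a union of at most $n$ boxes which meet $C(a,1)$.

\begin{lem}\label{Grow} Let $\Omega'\subseteq\Omega''$ be boxes. The elements of $\Omega''\setminus\Omega'$ can be listed so that, for each of them, say $b$, the union of $\Omega'$ with the elements listed before $b$ has the form $\Omega_{\prec b}$ for some box $\Omega\ni b$ and some lexicographic order $\prec$.
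\end{lem}
\begin{proof} Pass from $\Omega'$ to $\Omega''$ by moving one face at a time outwards by one unit. At each stage take the outward direction as the first coordinate, and list the new layer in increasing order.
\end{proof}

The next result says that a set of the form $\Omega_{\prec a}\cup\{a\}$ can also be built up starting from a bounded neighbourhood of its last point $a$.

\begin{prop}\label{Window} There is a constant $c^*$ with the following property. Let $E=\Omega_{\prec a}\cup\{a\}$ be as above. Then there is a set $W$ with
\[ E\cap C(a,2c_0)\subseteq W\subseteq E\cap C(a,c^*),\]
a listing $b_1,\ldots,b_s$ of $E\setminus W$, and sets $E_l\subseteq(W\cup\{b_1,\ldots,b_{l-1}\})\setminus\{a\}$ such that
\begin{enumerate}[(a)]
\item $E_l$ is adjacent to $b_l$ for each $l$, and
\item $x_{b_l}$ is transcendental over $K(E_l)$ for exactly $r(E)-r(W)$ values of $l$.
\end{enumerate}
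\end{prop}
\begin{proof} Put $e_{n+1}=2c_0$, $e_{i-1}=c(e_i)$ and $c^*=e_1$. With $B_i$ as in (\ref{Blocks}), let
\[W_i=B_i\cap C(a,e_i)\qquad\text{and}\qquad W=W_1\cup\cdots\cup W_{n+1}.\]
Since $e_1\geq\cdots\geq e_{n+1}$, the required inclusions hold. Write $B_{<i}=\bigcup_{j<i}B_j$, and define $W_{<i}$ in the same way. For $i\geq 2$ we have $B_{<i}\cap C(a,e_{i-1})\subseteq W_{<i}\subseteq B_{<i}$. So Lemma \ref{Local}, with $e=e_i$ and $T=W_i$, gives
\begin{equation}\label{SameRank} r(W_i\mid W_{<i})=r(W_i\mid B_{<i}).\end{equation}
This also holds trivially for $i=1$.

If $B_i\neq\emptyset$, then $W_i$ is a box by (\ref{Touch}). List $B_1\setminus W_1$, then $B_2\setminus W_2$, and so on, using Lemma \ref{Grow} each time. If $b_l\in B_i$, let $E_l$ be the union of $B_{<i}$, $W_i$ and the elements of $B_i \setminus W_i$ listed before $b_l$. Part (a) follows from (\ref{Touch}) and Lemma \ref{Grow}. The number of $b_l\in B_i$ for which $x_{b_l}$ is transcendental over $K(E_l)$ is
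\[ r(B_{<i}\cup B_i)-r(B_{<i}\cup W_i)=r(B_i\mid B_{<i})-r(W_i\mid W_{<i}),\]
by (\ref{SameRank}). Summing over $1\leq i\leq n+1$ gives $r(E)-r(W)$.
\end{proof}

\subsection{A Nullstellensatz for commuting automorphisms} We keep the notation of \S\ref{Lattice}. Consider the pairs $(b,T)$ such that $T\subseteq C(b,c_0)$ and $x_b$ is algebraic over $K(T)$. They fall into finitely many free $\Lambda$-orbits. For each pair we choose, $\Lambda$-equivariantly, a non-zero polynomial over $R(T)$ which vanishes at $x_b$. Let $h(b,T)\in R(T)$ be its leading coefficient, and let $d$ be a bound for the degrees of all these polynomials.

Let $v$ be a valuation of $K$. If $v\geq0$ on $R(E)$, we write $\mathfrak p_E=\{f\in R(E):v(f)>0\}$. We write $\kappa(E)$ for the field of fractions of $R(E)/\mathfrak p_E$, viewed inside the residue field of $v$, and $\bar r(E)$ for its transcendence degree over its prime field.

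\begin{defn} A finite set $E$ is \emph{clean} for $v$ if $v\geq0$ on $R(E)$, and $v(h(b,T))=0$ for all pairs $(b,T)$ as above with $T\subseteq E$.
\end{defn}

Subsets of clean sets are clean.

\begin{lem}\label{Step} Suppose that $E$ is clean and adjacent to $b$, and that $x_b$ is algebraic over $K(E)$. Then $v(x_b)\geq0$, and the residue of $x_b$ has degree at most $d$ over $\kappa(E)$.
\end{lem}
\begin{proof} By Lemma \ref{Local}, $x_b$ is algebraic over $K(T)$, where $T=E\cap C(b,c_0)$. The polynomial chosen for $(b,T)$ has coefficients in $R(E)$, and its leading coefficient is a $v$-unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainD}] Suppose that $K$ is infinite. If $\Char K=p>0$, then some $x_{z_1}$ is transcendental over $\F_p$: otherwise the $x_z$ would all be roots of one non-zero polynomial over $\F_p$, and $K$ would be finite. If $\Char K=0$, choose $z_1\in\Z^n$ arbitrarily.

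Exhaust $\Z^n$ by an increasing sequence of boxes starting with $\{z_1\}$. Lemma \ref{Grow} gives an enumeration $z_1,z_2,\ldots$ of $\Z^n$ in which the initial segment ending at any point $a$ has the form $\Omega_{\prec a}\cup\{a\}$. Let $\mathcal B$ consist of those $x_{z_i}$ which are transcendental over $K(\{z_1,\ldots,z_{i-1}\})$. This is a transcendence basis of $K$.

Let $\ell$ be a large prime. We define a valuation $v$, depending on $\ell$, as follows.
\begin{itemize}
\item If $\Char K=0$, let $v$ be an extension to $K$ of the $\ell$-adic valuation of the polynomial ring $\Z[\mathcal B]$, and put $\epsilon=1$.
\item If $\Char K=p$, choose an irreducible polynomial $\varphi$ of degree $\ell$ over $\F_p$. Let $v$ be an extension to $K$ of the $\varphi(x_{z_1})$-adic valuation of $\F_p[\mathcal B]$, and put $\epsilon=0$.
\end{itemize}
In both cases the residue characteristic is positive. So whenever $v\geq0$ on $R(E)$, the dimension formula for finitely generated domains gives
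\begin{equation}\label{Height}\hgt\mathfrak p_E=r(E)+\epsilon-\bar r(E).\end{equation}

The elements $h(b,\emptyset)$ are finitely many non-zero elements of the prime ring, so the empty set is clean when $\ell$ is large. On the other hand, not every initial segment is clean, because $v$ takes negative values on $K$ and the $x_z$ generate $K$ as a ring. Let $E=\Omega_{\prec a}\cup\{a\}$ be the first initial segment which is not clean.

Either $x_a\in\mathcal B$, or Lemma \ref{Step} applies to $\Omega_{\prec a}$ and $a$. In both cases $v(x_a)\geq0$, so $v\geq0$ on $R(E)$. There is therefore a pair $(b,T)$ with $T\subseteq E$ such that $h:=h(b,T)$ satisfies $v(h)>0$. Since $E\setminus\{a\}$ is clean, we have $a\in T$, and so $T\subseteq E\cap C(a,2c_0)$. Let $W$ be given by Proposition \ref{Window}. Then $T\subseteq W$ and $0\neq h\in\mathfrak p_W$, whence
\begin{equation}\label{Lower}\hgt\mathfrak p_W\geq1.\end{equation}
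The initial segment $E$ contributes $r(E)$ members to $\mathcal B$. Their residues are algebraically independent, provided that we omit $x_{z_1}$ when $\Char K=p$. Hence by (\ref{Height}),
\begin{equation}\label{Upper}\hgt\mathfrak p_E\leq1.\end{equation}

Now build $\kappa(E)$ from $\kappa(W)$ by adjoining the residues of $x_{b_1},\ldots,x_{b_s}$ in turn. Each $E_l$ is clean, since it is contained in $E\setminus\{a\}$. By Lemma \ref{Step}, every step is an extension of degree at most $d$, apart from the $r(E)-r(W)$ steps in Proposition \ref{Window}(b). So $\bar r(E)-\bar r(W)\leq r(E)-r(W)$, or equivalently $\hgt\mathfrak p_W\leq\hgt\mathfrak p_E$. By (\ref{Lower}) and (\ref{Upper}) this is an equality, and we conclude that
\begin{enumerate}[(i)]
\item $\mathfrak p_W$ has height one, so it is a minimal prime over $hR(W)$, and
\item each step from $\kappa(W)$ to $\kappa(E)$ is either purely transcendental or of degree at most $d$.
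\end{enumerate}

Since $W\subseteq C(a,c^*)$ and $b\in C(a,c_0)$, there are only finitely many possibilities for $(W,b,T)$ up to translation by $\Lambda$. The rings $R(W)$ are Noetherian. So (i) shows that, up to isomorphism, $\kappa(W)$ belongs to a finite list of finitely generated fields \emph{which does not depend on $\ell$}.

If $\Char K=0$, then $\kappa(W)$ has characteristic $\ell$, which is impossible for large $\ell$. Suppose that $\Char K=p$. For a finitely generated extension $L$ of $\F_p$, let $f(L)$ be the degree over $\F_p$ of the algebraic closure of $\F_p$ in $L$. A purely transcendental extension leaves $f$ unchanged, and an extension of degree at most $d$ multiplies it by an integer which is at most $d$. By (ii), every prime factor of $f(\kappa(E))$ is at most $d$ or divides $f(\kappa(W))$. But $\kappa(E)$ contains a root of $\varphi$, namely the residue of $x_{z_1}$, so $\ell$ divides $f(\kappa(E))$. This is again impossible for large $\ell$.
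\end{proof}

\subsection{Metabelian groups acting regularly} It remains to extract a field from a sharply $2$-transitive group of derived length three. We need one fact about affine actions, in the spirit of \cite{Hall}.

\begin{lem}\label{Affine} Let $\Delta$ be a finitely generated abelian group, let $B$ be a $\Z[\Delta]$-module and let $\theta:\Delta\to B$ be a $1$-cocycle. Suppose that $\theta(\Delta)$ contains a submonoid of $B$ which generates $B$ as a group. Then
\begin{enumerate}[(a)]
\item $B$ is a finitely generated $\Z[\Delta]$-module, and
\item $B\otimes\Q$ is finite dimensional and the torsion subgroup of $B$ is finite.
\end{enumerate}
\end{lem}
\begin{proof} Let $\delta_1,\ldots,\delta_n$ generate $\Delta$. The submodule generated by the $\theta(\delta_i)$ contains $\theta(\Delta)$, which proves (a).

Let $\ell$ be a prime. We claim that $\bar B=B/\ell B$ is finite. A submonoid of $\bar B$ is a subgroup, so the affine action $\delta*x=\delta x+\theta(\delta)$ is transitive on $\bar B$. Suppose that $\bar B$ is infinite. The residue fields of the maximal ideals of $\F_\ell[\Delta]$ are finite, so $\bar B$ has infinite length. By Nakayama's lemma there is a maximal ideal $\mathfrak m$ such that $\mathfrak m^j\bar B\neq\mathfrak m^{j+1}\bar B$ for all $j$. Thus $|\bar B/\mathfrak m^j\bar B|\geq\ell^j$. Choose $e\geq1$ with $\delta^e-1\in\mathfrak m$ for all $\delta\in\Delta$, and let $j$ be a power of $\ell$. Then $\delta^{ej}-1=(\delta^e-1)^j\in\mathfrak m^j$. So $\delta^{ej}$ acts on $\bar B/\mathfrak m^j\bar B$ by a translation, and $\delta^{ej\ell}$ acts trivially. Transitivity gives $\ell^j\leq(ej\ell)^n$, which is false for large $j$. This proves the claim.

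By generic freeness \cite[Theorem 14.4]{Eisenbud}, $B[1/N]$ is a free $\Z[1/N]$-module for some $N\geq1$. Its rank is finite, by the claim applied to a prime not dividing $N$. The torsion subgroup $T$ of $B$ is a finitely generated submodule, so it has finite exponent. For each prime $\ell$ the group $T/\ell T$ embeds into the finite group $B/\ell B$. Hence $T$ is finite.
\end{proof}

\begin{thm}\label{Regular} Let $H$ be a finitely generated metabelian group of automorphisms of a non-zero abelian group $V$. If $H$ acts freely and transitively on $V\setminus\{0\}$, then $H$ is finite.
\end{thm}

Until the end of the proof of Theorem \ref{Regular} we fix $H$ and $V$ as in its statement, together with the following objects.

\begin{notn} Let $N$ be maximal among the abelian subgroups of $H$ which contain $H'$. Then $N$ is normal and self-centralising, and $\Gamma:=H/N$ is a finitely generated abelian group. We write
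\begin{enumerate}[(a)]
\item $R$ for the commutative subring of $\End(V)$ generated by $N$,
\item ${}^hr=hrh^{-1}$ for the action of $H$ on $R$, which factors through $\Gamma$,
\item $v$ for a fixed non-zero element of $V$, with $I=\Ann_R(v)$ and $S=R/I$,
\item $D$ for the monoid of non-zero-divisors of $S$, and $U$ for its group of fractions,
\item $\bar N$ for the image of $N$ in $U$, and $B=U/\bar N$.
\end{enumerate}
\end{notn}

Note that $\Ann_R(hv)={}^hI$. So the annihilator of each non-zero element of $V$ is a translate of $I$.

\begin{lem}\label{Bsmall} The hypotheses of Lemma \ref{Affine} hold for $B$ and for a subgroup $\Delta$ of $\Gamma$ which stabilises $I$ and acts on $B$ by conjugation.
\end{lem}
\begin{proof} Let $H_1$ be the set of $h\in H$ such that ${}^hI=I$ and $s\,hv=s'v$ for some $s,s'\in D$. For such an $h$ put $\theta(h)=s'/s\in U$. This is well defined because $S$ acts faithfully on $Rv$. Applying elements of $H_1$ and their inverses to the defining equations shows that $H_1$ is a subgroup and that $\theta(hh')=\theta(h)\cdot{}^h\theta(h')$. The group $N$ lies in $H_1$, acts trivially on $U$, and is mapped onto $\bar N$ by $\theta$. So $\theta$ induces a cocycle from $\Delta=H_1/N$ to $B$.

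Let $s\in D$. Then $sv\neq0$, so $sv=hv$ for some $h\in H$. Since ${}^hI=\Ann_R(sv)=I$, we have $h\in H_1$ and $\theta(h)=s$. So the image of the cocycle contains the image of $D$, which generates $B$.
\end{proof}

\begin{lem}\label{Prime} The ideal $I$ is prime.
\end{lem}
\begin{proof} Suppose that $r,r'\notin I$ and $rr'\in I$. Write $rv=hv$ and $r'v=h'v$ with $h,h'\in H$. Then $I\subseteq{}^hI$ and $r\in{}^{h'}I$. Let $s\in S$ be the image of ${}^hr'\cdot r$, so that $sv=hh'v\neq0$. Because $\Gamma$ is abelian,
\[\Ann_R(sv)={}^{h'}({}^hI)\supseteq{}^{h'}I\ni r.\]
Hence $s\neq0$ and $s^2=0$.

The subgroup $1+sS$ of $U$ is isomorphic to the additive group $sS$. It meets $\bar N$ trivially. Indeed, if $g\in N$ had image $1+s'$ with $0\neq s'\in sS$, then $g\neq1$ would fix the non-zero element $s'v$. So $sS$ embeds into $B$. There are also isomorphisms of additive groups $sS\cong R/{}^{hh'}I\cong S$. By Lemmas \ref{Bsmall} and \ref{Affine}(b), the additive group $S$ therefore has finite torsion-free rank and finite torsion subgroup. Every surjective endomorphism of such a group is injective. But multiplication by $s$ is a surjection $S\to sS\cong S$ which kills $s$, a contradiction.
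\end{proof}

\begin{lem}\label{Zero} The ideal $I$ is zero.
\end{lem}
\begin{proof} If ${}^hI=I$ for all $h\in H$, then $I$ kills $Hv=V\setminus\{0\}$, so $I=0$. Suppose that ${}^hI\neq I$ for some $h$. Then $v+hv\neq0$, so its annihilator is prime by Lemma \ref{Prime}. This annihilator contains $I\cdot{}^hI$, and hence contains $I$ or ${}^hI$. It follows that $I\subseteq{}^hI$ or ${}^hI\subseteq I$.

After replacing $h$ by $h^{-1}$ if necessary, the ideals $I_j={}^{h^j}I$ form a strictly increasing chain of primes. Choose $r_j\in I_j\setminus I_{j-1}$ for $j\geq1$. A non-trivial relation between the images of the $r_j$ in $B$ can be written as a congruence
\[ r_j^{\,e}\,\mu\equiv g\,\mu'\pmod I,\]
where $e>0$, $g\in N$, and $\mu,\mu'$ are monomials in the $r_i$ with $i>j$. The left hand side lies in the prime ideal $I_j\supseteq I$ and the right hand side does not. So there is no such relation, and $B\otimes\Q$ is infinite dimensional. This contradicts Lemmas \ref{Bsmall} and \ref{Affine}(b).
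\end{proof}

\begin{proof}[Proof of Theorem \ref{Regular}] By Lemmas \ref{Prime} and \ref{Zero}, $R$ is a domain. The group $\Gamma$ acts on its field of fractions $K$, and $B=K^\times/N$. This is a finitely generated $\Z[\Gamma]$-module by Lemmas \ref{Bsmall} and \ref{Affine}(a). So is $N$, because $H$ is finitely generated and $H/N$ is finitely presented. Hence $K^\times$ is a finitely generated $\Z[\Gamma]$-module, and $K$ is finite by Theorem \ref{MainD}. Therefore $N$ is finite. Since $N$ is self-centralising, $H/N$ embeds into $\Aut(N)$, and so $H$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainC}] Let $G$ be such a group, and let $V$ be the last non-trivial term of its derived series. A non-trivial normal subgroup of a faithful $2$-transitive group is transitive, so the abelian group $V$ acts regularly. Hence $G=V\rtimes H$, where the point stabiliser $H$ acts freely and transitively on the non-identity elements of $V$. The group $H\cong G/V$ is finitely generated and metabelian, so it is finite by Theorem \ref{Regular}. Since $|V|=|H|+1$, the group $G$ is finite.
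\end{proof}

\begin{thebibliography}{10}

\bibitem{AG}
S.~Andr\'e and V.~Guirardel.
\newblock Finitely generated simple sharply 2-transitive groups.
\newblock {\em Compos. Math.}, 160, 2024.

\bibitem{Cornulier}
Y.~de Cornulier.
\newblock Finitely presented wreath products and double coset decompositions.
\newblock {\em Geom. Dedicata}, 122:89--108, 2006.

\bibitem{Dickson}
L.~E. Dickson.
\newblock On finite algebras.
\newblock {\em Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.}, 358--393, 1905.

\bibitem{Eisenbud}
D.~Eisenbud.
\newblock {\em Commutative algebra with a view toward algebraic geometry}, volume 150 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, 1995.

\bibitem{Hall}
P.~Hall.
\newblock On the finiteness of certain soluble groups.
\newblock {\em Proc. London Math. Soc. (3)}, 9:595--622, 1959.

\bibitem{Hrushovski}
E.~Hrushovski.
\newblock The elementary theory of the Frobenius automorphisms.
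\newblock Preprint, arXiv:math/0406514.

\bibitem{Levin}
A.~Levin.
\newblock {\em Difference algebra}, volume 8 of {\em Algebra and Applications}.
\newblock Springer, New York, 2008.

\bibitem{NN}
B.~H. Neumann and H.~Neumann.
\newblock Embedding theorems for groups.
\newblock {\em J. London Math. Soc.}, 34:465--479, 1959.

\bibitem{RST}
E.~Rips, Y.~Segev and K.~Tent.
\newblock A sharply 2-transitive group without a non-trivial abelian normal subgroup.
\newblock {\em J. Eur. Math. Soc.}, 19(10):2895--2910, 2017.

\bibitem{Roseblade}
J.~E. Roseblade.
\newblock Group rings of polycyclic groups.
\newblock {\em J. Pure Appl. Algebra}, 3:307--328, 1973.

\end{thebibliography}
\end{document}
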